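\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\SC}{\mathsf S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sS}{\mathscr S}
\newcommand{\m}{\mathfrak m}
\newcommand{\unit}{\delta_\emptyset}
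\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\Xt}{\widetilde X}
\newcommand{\fin}{\hfill$\diamond$}

\title{(Non-)Rigidity of Point Processes\\ with Hyperuniform Statistics of All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the fluctuations of the second order statistics of a stationary point process can be suppressed before the process loses its local randomness. Let $g$ be nondecreasing and slowly varying, and assume that the smooth second order statistics in windows of size $\ell$ have variance $O(g(\ell))$. It is shown that the process is maximally rigid if $\int^\infty \mathrm d\ell/(\ell g(\ell))$ diverges, and that this test is sharp in every dimension.

To prove sharpness we add an arbitrarily small density of points to a Poisson process. The result is an isotropic mixing process whose finite range statistics of all orders are hyperuniform, and whose smooth statistics of all orders have variance $O(g(\ell))$. When the integral converges, its conditional law in any bounded set, given the exterior, is equivalent to the Poisson law.
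\end{abstract}

\noindent{\small\textbf{AMS subject classifications.} 60G55, 60G57, 82B21}

\section{Introduction}
Hyperuniformity of a stationary point process means that the variance of the number of points in a large ball is of smaller order than the volume of the ball. The notion is due to Torquato and Stillinger~\cite{TS03}; see \cite{T18} for a survey. It does not distinguish crystals from fluids, since it is shared by lattices and by thoroughly disordered systems such as the eigenvalues of random matrices.

The amount of local randomness that survives in such a system can be described in terms of \emph{rigidity}. A process is number rigid if the configuration outside a bounded set determines the number of points inside, and maximally rigid if it also determines their positions. Ghosh and Peres~\cite{GP17} showed that the Ginibre process is number rigid, while the positions remain random. Criteria for the rigidity of the number of points and of higher moments in terms of the structure factor can be found in \cite{BDQ18,GL17,LR24}. Ghosh and Lebowitz~\cite{GL18} obtained maximal rigidity when the structure factor vanishes faster than every power at the origin; see also Lachi\`eze-Rey~\cite{LR25}. Noncrystalline processes whose structure factor vanishes to a prescribed finite order are constructed in \cite{GJT08,LK26,Bj26a}. All these variance conditions concern first order statistics.

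Frommer and Hanke~\cite{FH26} proposed to measure local disorder by \emph{second order statistics}, such as the number of pairs within a given distance. They proved that these have extensive variance for determinantal processes with projection kernels and, generically, for Gibbs processes with superstable pair interactions. They contrasted this with the stationary lattice, and they suggested that the difference is related to the maximal rigidity of the latter. Bj\"orklund~\cite{Bj26b} subsequently introduced classes $\mathrm{HU}_k$ of processes with hyperuniform statistics of order $k$. He showed that small independent perturbations of a lattice do not belong to $\mathrm{HU}_2$, and for every $k$ he found a weakly mixing process on the line which is hyperuniform up to order $k$, but not of order $k+1$. Lattices and certain cut-and-project sets belong to all of his classes.

This raises two questions. Does hyperuniformity of the second order statistics really force rigidity? And can a process which is locally as random as the Poisson process have hyperuniform statistics of every order? We answer both questions by one integral test. Let $g$ be nondecreasing and slowly varying.
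\begin{itemize}
\item[(i)] If $\int^\infty \mathrm d\ell/(\ell g(\ell))=\infty$, then every stationary point process with locally finite fourth moments, whose smooth second order statistics in windows of size $\ell$ have variance $O(g(\ell))$, is maximally rigid (Theorem~\ref{thm:rigid}).
\item[(ii)] For every $g$ and in every dimension there is an isotropic mixing process whose smooth statistics of \emph{all} orders have variance $O(g(\ell))$, and whose square integrable statistics of all orders are hyperuniform (Theorem~\ref{thm:HU}). If the integral converges, then this process has no rigidity at all: given the exterior of a bounded set, its law inside is equivalent to the Poisson law (Theorem~\ref{thm:tolerant}).
\end{itemize}
For example, variances of order $\log\ell$ force maximal rigidity, whereas variances of order $(\log\ell)^{1+\delta}$ do not even force number rigidity. Throughout, statistics have finite range, as in \cite{Bj26b}. We make no claim about the probing functions of unbounded support which are also admitted in \cite{FH26}.

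The proof of (i) starts with the familiar device of averaging a statistic over many scales, cf.~\cite{GP17,HS13}; the integral test is of the same type as Kolmogorov's interpolation criterion used in \cite{BDQ18,LR24}. This determines the pair differences which involve interior points, and a recurrence argument then recovers the points themselves. The process in (ii) is obtained from a Poisson process by adding sparser and sparser generations of clusters, whose intensity counteracts the fluctuations present so far. Feedback of this kind goes back to the self-correcting processes of Isham and Westcott~\cite{IW79}. The idea of giving each scale its own bounded share of the feedback is borrowed from the Haar thinning of Dwivedi, Feldheim, Gurel-Gurevich, and Ramdas~\cite{DFGR19}, which treats first order statistics of finite samples. The main difficulty here is that every new point forms new patterns with the old ones. We handle this by working in Ruelle's convolution algebra~\cite{Ru69}, where the patterns decouple up to small errors.

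The paper is organized as follows. Section~\ref{sec:processes} fixes the terminology and describes the construction. Section~\ref{sec:spectral} recalls the spectral description of variances. Maximal rigidity is the subject of Section~\ref{sec:rigid}. The statistics of the constructed process are estimated in Section~\ref{sec:HU}, and its conditional laws are studied in Section~\ref{sec:tolerance}. Several technical estimates are deferred to Section~\ref{sec:aux}.

\section{The point processes under consideration}\label{sec:processes}
Let $d\ge1$. We denote by $\Gamma$ the set of locally finite subsets of $\R^d$, which we identify with their counting measures, and by $\Gamma_0$ the set of finite ones. A \emph{point process} is a probability measure on $\Gamma$. We write $B_r$ for the ball of radius $r$ around the origin, and $\|Z\|_q=\E[|Z|^q]^{1/q}$ for random variables $Z$.

A point process is \emph{maximally rigid} if for every bounded Borel set $\Lambda$ the conditional law of $\gamma\cap\Lambda$ given $\gamma\setminus\Lambda$ is almost surely a Dirac measure. We call it \emph{tolerant} if this conditional law is almost surely equivalent to the law $\pi_\Lambda$ of the unit rate Poisson process in $\Lambda$.

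On $\Gamma_0$ we use the Lebesgue--Poisson measure $\m$, given by
\[
 \int F(c)\rmd c=F(\emptyset)+\sum_{k\ge1}\frac1{k!}\int_{(\R^d)^k}F(\{x_1,\dots,x_k\})\rmd x_1\cdots\mathrm dx_k .
\]
A nonempty $c\in\Gamma_0$ is called a \emph{cluster}. It is determined by its barycenter $x=\bar c$ and its \emph{shape} $y=c-\bar c$. In these coordinates $\mathrm dc=\mathrm dx\,\mathrm dy$ for a measure $\mathrm dy$ on the space $Y$ of shapes. For $k,r\in\N$ let
\[
 \cA_{k,r}=\{c\in\Gamma_0:\ 1\le\#c\le k,\ \diam c<r\}.
\]
A \emph{pattern function} is a translation invariant measurable function $f:\Gamma_0\to\R$ which vanishes outside some $\cA_{k,r}$. We also regard it as a function on $Y$, and $\|f\|_{L^q}$ refers to $\mathrm dy$. It is called \emph{smooth} if $f(\{x_1,\dots,x_k\})$ extends to a $C^\infty$ function on $(\R^d)^k$ for every $k$. For a bounded function $\phi$ of compact support and a ball $\Lambda=B_\ell$ we consider the statistics
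\begin{equation}\label{eq:U}
 U(\phi,f)=\sum_{c\subset\gamma}\phi(\bar c)f(c),\qquad
 U_\Lambda(f)=\sum_{c\subset\gamma\cap\Lambda}f(c),
\end{equation}
where $c$ runs over clusters, and we put $\phi_\ell=\phi(\cdot/\ell)$. If $f(\{x_1,x_2\})=2v(x_1-x_2)$ for an even function $v$, and $f$ vanishes on all other clusters, then $U_\Lambda(f)$ is the second order statistic $V_\Lambda$ of \cite{FH26}. In this case we write $V(\phi,v)$ for $U(\phi,f)$.

Finally, a \emph{gauge} is a nondecreasing function $g:[1,\infty)\to[1,\infty)$ with $g(2\ell)/g(\ell)\to1$ as $\ell\to\infty$. A gauge grows more slowly than every power of $\ell$.

\subsection{Poisson cluster processes}
We identify a function $h$ on $\Gamma_0$ with the signed measure $h\rmd c$. For signed measures $\mu,\nu$ on $\Gamma_0$ let $\mu\star\nu$ be the image of $\mu\otimes\nu$ under $(a,b)\mapsto a\cup b$. All measures below have finite variation on the sets $\{c\subset B_r:\#c\le k\}$, and in all products $a$ and $b$ are disjoint almost everywhere. The product is commutative and associative with unit $\unit$. For functions it reads
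\[
 (h\star h')(c)=\sum_{a\subset c}h(a)h'(c\setminus a),
\]
cf.~\cite[Section~4.4]{Ru69}. Inverses and exponentials of functions on $\Gamma_0$ refer to this product. If $h(\emptyset)=0$, then the power series of $\exp h$ and $(\unit+h)^{-1}$ terminate at every $c$. In particular, $(\exp h)(c)$ is the sum over all partitions of $c$ of the product of the values of $h$ on the blocks.

For $\gamma\in\Gamma$ let $\cE\gamma=\sum_{c\subset\gamma}\delta_c$, the sum being over all finite subsets including $\emptyset$. Then $\cE(\gamma\cup\gamma')=\cE\gamma\star\cE\gamma'$ for disjoint configurations. The density of $\E[\cE\gamma]$, if it exists, consists of the correlation functions of the process.

Let $\Xi$ be a Poisson process of clusters with intensity $\lambda(c)\rmd c$, and let $\zeta$ be the union of its clusters. Grouping points according to their clusters, the multivariate Mecke formula~\cite{LP18} gives
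\begin{equation}\label{eq:cluster}
 \E[\cE\zeta]=\exp(T\lambda),\qquad
 T\lambda(a)=\int\lambda(a\cup b)\rmd b\quad(a\ne\emptyset),\qquad T\lambda(\emptyset)=0 .
\end{equation}
If $u$ is bounded and vanishes outside $\cA_{k,r}$, we put $T^{-1}u(c)=\int(-1)^{\#b}u(c\cup b)\rmd b$ for $c\neq\emptyset$. Since $\sum_{b\subset e}(-1)^{\#b}=0$ for $e\ne\emptyset$, there holds
\begin{equation}\label{eq:Tinv}
 TT^{-1}u=u,\qquad |T^{-1}u|\le e^{|B_r|}\,\|u\|_{L^\infty}\,1_{\cA_{k,r}} .
\end{equation}

\subsection{Self-correcting cluster processes}\label{ss:construction}
Fix a gauge $g$ and $\eta>0$, and let $\eps=1/100$. For $n\in\N_0$ define
\[
 g_n=g(4^n),\qquad p_n=g_n4^{-dn},\qquad \sigma_n=g_n^{1/2}4^{-dn},\qquad
 J_n=\Bigl\lfloor\Bigl(4+\frac1{2d}\Bigr)n\Bigr\rfloor,\qquad L_n=2^{(4+1/d)n}.
\]
The $n$th generation of clusters will have a density of order $p_n$. It will correct fluctuations on the scales $2^j$ with $2n\le j\le J_n$, using information from distances of order $L_n$. Note that $J_n-J_{n-1}\in\{4,5\}$, and that $p_{n+1}/p_n$ and $\sigma_{n+1}/\sigma_n$ tend to $4^{-d}$. Hence tails of the series $\sum\sigma_n$ and $\sum p_n^\alpha$, $\alpha>0$, are bounded by a constant times their first term.

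To separate the scales, let $\psi$ be a real radial Schwartz function whose Fourier transform is supported in $\{1/2\le|\xi|\le2\}$ and satisfies $\sum_{j\in\Z}\widehat\psi(2^j\xi)^2=1$ for $\xi\neq0$. The functions $\psi_j=2^{-dj}\psi(2^{-j}\cdot)$ have integral zero, and
\begin{equation}\label{eq:LP}
 \psi_j*\psi_i=0\quad\text{for }|i-j|\ge2,\qquad
 \psi_j=\sum_{|i-j|\le1}\psi_j*\psi_i*\psi_i .
\end{equation}
Let $\psi_{j,n}=\psi_j1_{B_{L_n}}$ and $w_j(x)=2^{-dj}(1+2^{-j}|x|)^{-d-1}$. As $L_n\ge2^{n/(2d)}2^{J_n}$, we have for every $N$
\begin{equation}\label{eq:trunc}
 |\psi_j|\le Cw_j,\qquad |\psi_j-\psi_{j,n}|\le C_N2^{-Nn}w_j\quad\text{for }j\le J_n .
\end{equation}

Next we decompose $Y$ into the sets $Y_\tau=\{y:\#y=k,\ r-1\le\diam y<r\}$. The pairs $\tau=(k,r)\in\N^2$ for which this set is nonempty are called \emph{types}. For $s\in\N_0$ let $W_{\tau,s}\subset L^2(Y_\tau)$ consist of the restrictions to $Y_\tau$ of the polynomials of degree at most $2^{\eps s/(dk)}$ which are symmetric in the $k$ points. These spaces increase with $s$ and are invariant under orthogonal maps. The inner product of $L^2(Y_\tau)$ is denoted by $\langle\cdot,\cdot\rangle$. For random elements $X$ of this space we write $|X|$ for the norm, so that $\|X\|_q=\E[|X|^q]^{1/q}$.

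\begin{lemma}\label{lem:poly}
There are constants $C_\tau$ such that $\dim W_{\tau,s}\le C_\tau2^{\eps s}$ and $\|f\|_{L^\infty}\le C_\tau2^{\eps s}\|f\|_{L^2}$ for $f\in W_{\tau,s}$. If $f$ is a smooth pattern function, then the $L^2$ distance of $f1_{Y_\tau}$ from $W_{\tau,s}$ is $O(2^{-Ns})$ for every $N$.
\end{lemma}

The proof is given in Section~\ref{ss:poly}. Lastly, we choose weights $a_\tau>0$ with
\begin{equation}\label{eq:weights}
 2\sum_{n\ge1}p_n\sum_{\tau=(k,r)}a_\tau e^{2|B_r|}\le\eta,
\end{equation}
and integers $n_\tau\ge k+r$. Type $\tau$ will be corrected from generation $n_\tau$ onwards. The choice of the $n_\tau$ is irrelevant until Section~\ref{sec:tolerance}.

We now construct configurations $\gamma_0\subset\gamma_1\subset\dots$, starting from a unit rate Poisson process $\gamma_0$. This is the union of a Poisson process $\Xi_0$ of singletons with intensity $\lambda_0=\lambda^0_0=1_{\cA_{1,1}}$. With $\gamma_n$ we associate
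\begin{equation}\label{eq:M}
 \rho_n=\E[\cE\gamma_n],\qquad M_n=\cE\gamma_n\star\rho_n^{-1}.
\end{equation}
Then $\E[M_n]=\unit$. On singletons $M_n$ is the centered counting measure, and on larger clusters it is a centered pattern count from which the contributions of lower orders have been removed. For a signed measure $\mu$ on $\Gamma_0$ and a pattern function $f$ we denote by $\mu[f]$ the signed measure on $\R^d$ given by $\mu[f](\phi)=\int\phi(\bar c)f(c)\,\mu(\mathrm dc)$.

Let $n\ge1$, and assume that $\gamma_{n-1}$ has been defined. For every type with $n_\tau\le n$, for $2n\le j\le J_n$, and for $s=j-2n$, define the field $X^\tau_{n,j}:\R^d\to W_{\tau,s}$ by
\begin{equation}\label{eq:X}
 \langle X^\tau_{n,j}(x),f\rangle=\bigl(\psi_{j,n}*M_{n-1}[f]\bigr)(x),\qquad f\in W_{\tau,s}.
\end{equation}
We cut it off at the level $\theta^\tau_{n,j}=b_\tau p_n2^{-2\eps s}$, and use the result as negative feedback:
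\begin{equation}\label{eq:u}
 \Xt^\tau_{n,j}=X^\tau_{n,j}\min\Bigl\{1,\frac{\theta^\tau_{n,j}}{|X^\tau_{n,j}|}\Bigr\},\qquad
 u^\tau_n=-\sum_{j=2n}^{J_n}\psi_{j,n}*\Xt^\tau_{n,j},\qquad
 u_n=\sum_{\tau:\,n_\tau\le n}u_n^\tau .
\end{equation}
Here $u_n^\tau$ is a function of $(x,y)\in\R^d\times Y_\tau$, i.e., a function of clusters. By Lemma~\ref{lem:poly} its absolute value is at most $\|\psi\|_{L^1}C_\tau b_\tau p_n\sum_{s\ge0}2^{-\eps s}$. We fix $b_\tau>0$ such that this bound equals $\frac12e^{-|B_r|}a_\tau p_n$. In view of \eqref{eq:Tinv} the intensity
\begin{equation}\label{eq:lambda}
 \lambda_n=\lambda_n^0+T^{-1}u_n,\qquad\text{where}\quad
 \lambda_n^0=p_n\sum_{\tau:\,n_\tau\le n}a_\tau1_{\cA_\tau},
\end{equation}
then lies between $\frac12\lambda_n^0$ and $\frac32\lambda_n^0$, whatever the configuration $\gamma_{n-1}$ may be. Given the previous generations, let $\Xi_n$ be a Poisson process of clusters with intensity $\lambda_n$, and let $\gamma_n$ be the union of $\gamma_{n-1}$ and these clusters.

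We denote the law of $\gamma=\bigcup_n\gamma_n$ by $\SC$, and call it a \emph{self-correcting cluster process} with gauge $g$. As in \eqref{eq:M} we write $\rho=\E[\cE\gamma]$ and $M=M_\infty=\cE\gamma\star\rho^{-1}$.

\begin{proposition}\label{prop:basic}
The process $\SC$ is well defined, invariant under all Euclidean isometries, and mixing. Each of its correlation functions is bounded. It contains a unit rate Poisson process, and its density is at most $1+\eta$.
\end{proposition}

\begin{proof}
Let $\Phi_n$, $n\ge0$, be independent Poisson processes of pairs $(c,t)$, where $c$ is a cluster and $t>0$, with intensity $\mathrm dc\,\mathrm dt$. We realize $\Xi_n$ as the set of those $c$ for which $(c,t)\in\Phi_n$ with some $t\le\lambda_n(c)$. Define $\Xi_n^+\supset\Xi_n$ in the same way from the deterministic intensities $\lambda_0^+=\lambda_0$ and $\lambda_n^+=2p_n\sum_\tau a_\tau1_{\cA_\tau}$. Let $\zeta_n^+$ be the union of the clusters of $\Xi_n^+$, and $\gamma^+=\bigcup_n\zeta_n^+$. From \eqref{eq:weights} we obtain
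\begin{equation}\label{eq:Tplus}
 \sum_{n\ge0}T\lambda_n^+\le1+\eta,\qquad T\lambda_n^+(a)\le Cp_n\,e^{-|B_{\diam a}|}.
\end{equation}
Hence every bounded set is met by finitely many clusters, and distinct clusters are almost surely disjoint. By \eqref{eq:cluster} the $k$th correlation function of $\gamma^+$ is at most $k!\,(1+\eta)^k$. The correlation functions of the subsets $\gamma_n$ and $\gamma$ therefore exist and obey the same bound.

Each step of the construction commutes with isometries, because the kernels are radial, the spaces $W_{\tau,s}$ are invariant, and so is $\rho_{n-1}$ by induction. Thus $\gamma$ is an equivariant function of the Poisson processes $\Phi_n$. It inherits their invariance and their mixing under translations.
\end{proof}

We keep this realization, and let $\cF_n$ be the $\sigma$-algebra generated by $\Phi_0,\dots,\Phi_n$. Clusters of generation $n\ge1$ have diameter less than $n$, so $\lambda_n(c)$ only depends on the points of $\gamma_{n-1}$ within distance $2L_n+Cn$ of $c$. By induction we obtain the following locality property.
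\begin{itemize}
\item[(L)] The restrictions of $\gamma_n$, $\Xt^\tau_{n,j}$, and $u_n$ to a region of $\R^d$ are determined by those points of $\Phi_0,\dots,\Phi_n$ whose barycenters lie within distance $CL_n$ of that region.
\end{itemize}

\section{Hyperuniformity and spectral measure}\label{sec:spectral}
Let $\mu$ be a stationary random signed measure on $\R^d$ with $\E[|\mu|(B_1)^2]<\infty$. Its Bartlett spectral measure $\sS$ is a nonnegative measure with $\sS(B_r)\le Cr^d$ for $r\ge1$, such that
\begin{equation}\label{eq:Bartlett}
 \Cov[\mu(\phi),\mu(\chi)]=\int_{\R^d}\widehat\phi(\xi)\,\overline{\widehat\chi(\xi)}\rmd\sS(\xi)
\end{equation}
for bounded functions of compact support and for Schwartz functions. The following facts are standard, compare \cite{BH24,Bj26b}.

\begin{lemma}\label{lem:spectral}
Let $g$ be a gauge, let $\phi$ be bounded with compact support and $\int\phi\neq0$, and let $\chi\in C_c^\infty(\R^d)$.
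\begin{itemize}
\item[(a)] If $\Var[\mu(\phi_\ell)]=O(g(\ell))$, then $\sS(B_{1/\ell})=O(g(\ell)\ell^{-2d})$. The latter bound implies
\begin{equation}\label{eq:cov}
 \bigl|\Cov[\mu(\chi_{\ell'}),\mu(\chi_\ell)]\bigr|\le C(\ell'/\ell)^dg(\ell),\qquad1\le\ell'\le\ell,
\end{equation}
and for $d\ge2$ it implies $\Var[\mu(B_\ell)]=O(\ell^{d-1})$.
\item[(b)] If $\Var[\mu(\phi_\ell)]=o(\ell^d)$, then $\sS(B_{1/\ell})=o(\ell^{-d})$. The latter bound implies that $\Var[\mu(\chi_\ell)]$ and $\Var[\mu(B_\ell)]$ are $o(\ell^d)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|\widehat\phi|$ is bounded from below on some ball $B_\delta$, we have $\ell^{2d}\sS(B_{\delta/\ell})\le C\Var[\mu(\phi_\ell)]$. This gives the first assertions of (a) and (b).

The spectral bound in (a) yields $\sS(B_{2^i/\ell})\le Cg(\ell)(2^i/\ell)^{2d}$ for all $i\ge0$. Summing over dyadic annuli we get $\int|\widehat\chi(\ell\xi)|\rmd\sS\le Cg(\ell)\ell^{-2d}$, and \eqref{eq:cov} follows from \eqref{eq:Bartlett}. For $d\ge2$ we also get $\int|\xi|^{-d-1}\rmd\sS<\infty$, and it remains to use $|\widehat{1}_{B_\ell}(\xi)|^2\le C\ell^{2d}(1+\ell|\xi|)^{-d-1}$.

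The last inequality also holds for $\chi_\ell$. So both variances in (b), divided by $\ell^d$, are at most $C\sum_{i\ge0}2^{-i}(\ell/2^i)^d\sS(B_{2^i/\ell})$. This tends to zero by dominated convergence.
\end{proof}

\section{Second order statistics and maximal rigidity}\label{sec:rigid}
The following result requires neither ergodicity nor the existence of correlation functions, and nothing is assumed about first order statistics.

\begin{theorem}\label{thm:rigid}
Let $g$ be a gauge with
\begin{equation}\label{eq:test}
 \int_1^\infty\frac{\mathrm d\ell}{\ell\,g(\ell)}=\infty,
\end{equation}
and let $\PP$ be a stationary point process with $\E[\#(\gamma\cap B_1)^4]<\infty$. Assume that for every even $v\in C_c^\infty(\R^d)$ there is a bounded function $\phi$ of compact support with $\int\phi\ne0$, such that $\Var[V(\phi_\ell,v)]=O(g(\ell))$. Then $\PP$ is maximally rigid.
\end{theorem}

For a signed measure $\nu$ on $\R^d$ let $\check\nu$ be its reflection at the origin. If $\nu$ is finite, let
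\[
 e(\nu)=\nu*\check\nu+\nu(\R^d)\,\delta_0 .
\]
Assume that two configurations $\gamma$ and $\gamma'$ differ in finitely many points, and put $\nu=\gamma-\gamma'$. Expanding $\gamma'\otimes\gamma'=(\gamma-\nu)\otimes(\gamma-\nu)$ and removing the diagonal we find
\begin{equation}\label{eq:diff}
 V(\phi,v)(\gamma)-V(\phi,v)(\gamma')=\int v\rmd\bigl(\nu*\check\gamma+\check\nu*\gamma-e(\nu)\bigr),
\end{equation}
provided that $\phi=1$ on a sufficiently large ball. Its radius only depends on the supports of $\nu$ and $v$. Thus $\gamma$ and $\gamma'$ have the same second order statistics, if and only if
\begin{equation}\label{eq:homometric}
 \nu*\check\gamma+\check\nu*\gamma=e(\nu).
\end{equation}
For individual configurations this does not imply $\nu=0$; an example is $\Z^d\cup\{x\}$ and $\Z^d\cup\{-x\}$. The next lemma will exclude such ambiguities for stationary processes.

\begin{lemma}\label{lem:homometric}
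Let $\PP$ be stationary and $\Lambda$ be bounded. Let $A\subset\Gamma$ be a measurable set, such that for every $\gamma\in A$ equation \eqref{eq:homometric} has a solution $\nu$ with finite support in $\Lambda$ and $e(\nu)\ne0$. Then $\PP(A)=0$.
\end{lemma}

\begin{proof}
Assume that $\PP(A)>0$, and fix $z\in\R^d\setminus\{0\}$. We apply Poincar\'e's recurrence theorem to the shift by $z$, both for $A$ and for a countable base of the vague topology. This yields some $\gamma\in A$ whose translates $\gamma*\delta_{-tz}$ belong to $A$ for infinitely many $t\in\N$, and converge vaguely to $\gamma$ along some sequence $t\to\infty$.

Equation \eqref{eq:homometric} and $e(\nu)$ are unchanged when $\gamma$ and $\nu$ are translated simultaneously. So for this $\gamma$ there are solutions $\nu_1$ and $\nu_2$ with $e(\nu_1)\neq0$ and $e(\nu_2)\ne0$, which are supported in $\Lambda$ and $\Lambda+tz$, respectively, where $t$ is as large as we please. Eliminating $\check\gamma$ from the two equations gives
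\[
 \kappa*\gamma=\nu_2*e(\nu_1)-\nu_1*e(\nu_2),\qquad\text{where}\quad\kappa=\nu_2*\check\nu_1-\nu_1*\check\nu_2 .
\]
In particular, $\kappa*\gamma$ has compact support. Since $\kappa$ has finite support, $\kappa*\gamma$ is also the vague limit of a sequence of its own translates which escape to infinity. Therefore $\kappa*\gamma=0$.

Both $e(\nu_1)$ and $e(\nu_2)$ are supported in $\Lambda-\Lambda$. For large $t$ the measures $\nu_2*e(\nu_1)$ and $\nu_1*e(\nu_2)$ thus have disjoint supports, and it follows that $\nu_2*e(\nu_1)=0$. This is impossible, because the Fourier transforms of the two factors are nonzero entire functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\Lambda$ be a bounded Borel set. Let $\gamma$ and $\gamma'$ have law $\PP$, coincide outside $\Lambda$, and be conditionally independent given this common exterior. We have to show that $\nu=\gamma-\gamma'$ vanishes almost surely.

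Fix an even $v\in C_c^\infty(\R^d)$, and some $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ on $B_1$. For $m<m'$ let
\[
 \phi=\sum_{j=m}^{m'}\alpha_j\,\chi_{2^j},\qquad \alpha_j=\frac1{H\,g(2^j)},\qquad H=\sum_{j=m}^{m'}\frac1{g(2^j)} .
\]
Lemma~\ref{lem:spectral}(a), applied to the random measure $V(\cdot,v)$, gives
\[
 \Var[V(\phi,v)]\le C\sum_{i\le j}\alpha_i\alpha_j\,2^{-d(j-i)}g(2^j)\le\frac{2C}{H}.
\]
As $\phi=1$ on $B_{2^m}$, we can fix $m$ such that \eqref{eq:diff} holds for all $m'$. The two terms on its left-hand side have the same law. Hence the second moment of the right-hand side, which does not depend on $m'$, is at most $8C/H$. By \eqref{eq:test} this bound tends to zero as $m'\to\infty$.

Letting $v$ run through a countable dense set, and noting that the measure in \eqref{eq:diff} is even, we conclude that \eqref{eq:homometric} holds almost surely. Lemma~\ref{lem:homometric} now applies to the set of those $\gamma$ for which, conditionally on $\gamma$, \eqref{eq:homometric} holds and $e(\nu)\neq0$ with positive probability. It shows that $e(\nu)=0$ almost surely. Interchanging $\gamma$ and $\gamma'$ we also obtain $e(-\nu)=0$. Therefore $2\nu*\check\nu=e(\nu)+e(-\nu)=0$, i.e., $|\widehat\nu|^2=0$ and $\nu=0$.
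\end{proof}

\begin{remark}
Second order cannot be replaced by first order in Theorem~\ref{thm:rigid}. The smooth first order statistics of the Ginibre process have bounded variance, but this process is not maximally rigid~\cite{GP17}.\fin
\end{remark}

\section{Statistics of all orders}\label{sec:HU}
We now turn to the self-correcting cluster processes.

\begin{theorem}\label{thm:HU}
Let $d\ge1$, let $g$ be any gauge, and let $\Lambda=B_\ell$. Under $\SC$ the following holds as $\ell\to\infty$.
\begin{itemize}
\item[(a)] $\Var[U(\phi_\ell,f)]=O(g(\ell))$ for every smooth pattern function $f$ and every $\phi\in C_c^\infty(\R^d)$.
\item[(b)] $\Var[U_\Lambda(f)]$ and $\Var[U(1_\Lambda,f)]$ are $o(|\Lambda|)$ for every pattern function $f\in L^2(Y)$.
\item[(c)] If $d\ge2$ and $f$ is smooth, then the variances in {\rm(b)} are $O(\ell^{d-1})$.
\end{itemize}
\end{theorem}

For the proof we fix $K,R\in\N$ and only consider pattern functions which vanish outside $\cA=\cA_{K,R}$. We always assume $j\ge0$, and $q\ge2$ denotes an integer. Constants may depend on $K$, $R$, $q$, and on the parameters of the construction. They do not depend on generations, scales, or $f$, unless indicated. All random fields below are stationary, so we omit the point at which they are evaluated.

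\subsection{The effect of one generation}
Let $u_n^\circ$ be defined like $u_n$ in \eqref{eq:u}, with the same fields $\Xt^\tau_{n,j}$, but with the kernels $\psi_j$ in place of $\psi_{j,n}$. With $u_0^\circ=0$ and $M_{-1}=\unit$ we define $H_n$ by
\begin{equation}\label{eq:step}
 M_n-M_{n-1}=u_n^\circ+H_n,\qquad n\ge0 .
\end{equation}
So $u_n^\circ$ is the intended effect of the $n$th generation, and $H_n$ collects all side effects.

\begin{lemma}\label{lem:noise}
For $0\le n\le\infty$, $\ell\ge1$, and every kernel $\kappa$ with $|\kappa|\le w_j$ there holds
\begin{equation}\label{eq:crude}
 \bigl\||M_n|[|f|](B_\ell)\bigr\|_q\le C\ell^d\|f\|_{L^q},\qquad
 \|\kappa*M_n[f]\|_q\le Cg(2^j)2^{-3j/8}\|f\|_{L^q},
\end{equation}
and $\|\kappa*(M-M_n)[f]\|_q\to0$ as $n\to\infty$. Furthermore,
\begin{align}
 \|\psi_j*H_n[f]\|_q&\le C\,2^{-n/5}\,2^{-dj/2}\,\|f\|_{L^q},&& j\ge2n,\label{eq:H1}\\
 \|\psi_j*H_n[f]\|_q&\le C\,\sigma_n\,2^{-(j-2n)/12}\,\|f\|_{L^q},&& 2n\le j\le J_n,\label{eq:H2}\\
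 \sum_{n>j/2}\|\psi_j*H_n[f]\|_2&\le C\,g(2^j)^{1/2}\,2^{-dj}\,\|f\|_{L^2}.\label{eq:H3}
\end{align}
\end{lemma}

The proof of this lemma is deferred to Section~\ref{ss:noise}.

\subsection{Stability of the feedback}
In this subsection we fix a type $\tau=(k,r)$ with $k\le K$ and $r\le R$, and drop it from the notation. For $n\ge n_\tau$, $2n\le j\le J_n$, and $s=j-2n$ we define fields with values in $W_s$ by
\[
 \langle Z_{n,j},f\rangle=\psi_j*M_{n-1}[f]\quad(f\in W_s),\qquad \Delta_{n,j}=Z_{n,j}-\Xt_{n,j}.
\]
Thus $\Delta_{n,j}$ is the part of the fluctuation which the feedback fails to remove. Expansion in an orthonormal basis and Lemma~\ref{lem:poly} show that every random element $Z$ of $W_s$ satisfies
\begin{equation}\label{eq:vector}
 \|Z\|_q\le C2^{2\eps s}\sup\bigl\{\|\langle Z,f\rangle\|_q:\ f\in W_s,\ \|f\|_{L^q}\le1\bigr\}.
\end{equation}
Since $s\le3n$, it follows from \eqref{eq:trunc} and \eqref{eq:crude} that for every $N$
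\begin{equation}\label{eq:ZX}
 \|Z_{n,j}-X_{n,j}\|_q\le C_N2^{-Nn}.
\end{equation}

For $f\in L^2(Y_\tau)$ and $n\ge n_\tau$ we obtain from \eqref{eq:LP} that
\begin{equation}\label{eq:control}
 \psi_j*u_n^\circ[f]=-\sum_{|i-j|\le1,\ 2n\le i\le J_n}\psi_j*\psi_i*\langle\Xt_{n,i},f\rangle,
\end{equation}
while $u_n^\circ[f]=0$ for $n<n_\tau$. If $n\ge n_\tau$, $2n<j<J_n$, and $f\in W_{j-2n-1}$, then all three indices $i$ occur in this sum, and $f$ belongs to the three corresponding spaces. In this case \eqref{eq:LP} and \eqref{eq:step} give
\begin{equation}\label{eq:key}
 \psi_j*M_n[f]=\sum_{|i-j|\le1}\psi_j*\psi_i*\langle\Delta_{n,i},f\rangle+\psi_j*H_n[f].
\end{equation}
The cutoff in \eqref{eq:u} may frequently be active when $s=j-2n$ is small. By \eqref{eq:key}, however, the resulting error spreads by only one scale per generation, while the lower end $2n$ of the corrected scales advances by two. This is the mechanism behind the next lemma.

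\begin{lemma}\label{lem:stable}
For every $N$ there is a constant $C_N$, such that for $n\ge n_\tau$, $2n\le j\le J_n$, and $s=j-2n$
\begin{equation}\label{eq:Delta}
 \|\Delta_{n,j}\|_2\le C_N\,\sigma_n2^{-Ns},\qquad\|\Xt_{n,j}\|_2\le C\sigma_n .
\end{equation}
Moreover, for every $j$ and every $f\in L^2(Y_\tau)$,
\begin{equation}\label{eq:total}
 \sum_{n\ge n_\tau:\ 2n\le j\le J_n}\|\langle\Xt_{n,j},f\rangle\|_2\le C2^{-dj/2}\|f\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
The generation $n=n_\tau$ involves finitely many scales and only affects the constants. For $n>n_\tau$ we decompose $Z_{n,j}=Z'_{n,j}+Z''_{n,j}$ into an inherited part and a fresh part.

If $j<J_{n-1}$, we use \eqref{eq:key} with $n-1$ in place of $n$, and define the two parts by
\[
 \langle Z'_{n,j},f\rangle=\sum_{|i-j|\le1}\psi_j*\psi_i*\langle\Delta_{n-1,i},f\rangle,\qquad
 \langle Z''_{n,j},f\rangle=\psi_j*H_{n-1}[f],\qquad f\in W_s .
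\]

If $J_{n-1}\le j\le J_n$, we let $Z'_{n,j}=0$ and $Z''_{n,j}=Z_{n,j}$. We claim that in this case
\begin{equation}\label{eq:entry}
 \|\langle Z''_{n,j},f\rangle\|_q\le C2^{-dj/2}\|f\|_{L^q},\qquad f\in W_s .
\end{equation}
To see this, we sum \eqref{eq:step} over the generations $m\le n-1$. The terms $H_m$ are covered by \eqref{eq:H1}. By \eqref{eq:control} the only feedback terms which contribute are those with $m=n-1$ and $i\ge J_{n-1}-1\ge J_{n-2}+3$. For these indices $\psi_i*u_m^\circ[f]=0$ for all $m\le n-2$. Hence $\langle Z_{n-1,i},f\rangle=\sum_{m\le n-2}\psi_i*H_m[f]$, which is again covered by \eqref{eq:H1}. As $|\langle\Xt_{n-1,i},f\rangle|\le|\langle X_{n-1,i},f\rangle|$, the claim now follows from \eqref{eq:ZX}.

In this second case we have $2^{-dj/2}\le C4^{-dn}2^{-n/4}\le C\sigma_n2^{-s/12}$. Using \eqref{eq:H2} in the first case and \eqref{eq:entry} in the second, \eqref{eq:vector} therefore yields
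\begin{equation}\label{eq:fresh}
 \|Z''_{n,j}\|_q\le C\sigma_n2^{(2\eps-1/12)s}
\end{equation}
for every $q$ and all $2n\le j\le J_n$.

The cutoff in \eqref{eq:u} is the projection onto a ball of radius $\theta=\theta_{n,j}$, so it is $1$-Lipschitz. Omitting indices we thus have
\[
 |\Delta|\le|Z-X|+(|Z|-\theta)_+\le|Z-X|+|Z'|+\theta^{1-q}|Z''|^q .
\]
Recall that $\theta\ge b_\tau\sigma_n2^{-2\eps s}$. By \eqref{eq:fresh}, with $2q$ in place of $q$, the $L^2$ norm of the last term is at most $C\sigma_n2^{q(4\eps-1/12)s}$. Since $4\eps<1/12$, this is at most $C\sigma_n2^{-Ns}$ for a suitable $q$. Now let
\[
 \omega_n=\max_{2n\le j\le J_n}2^{N(j-2n)}\|\Delta_{n,j}\|_2/\sigma_n .
\]
In the definition of $Z'_{n,j}$ we have $i-2(n-1)\ge s+1$, and furthermore $\sigma_{n-1}\le4^d\sigma_n$. Together with \eqref{eq:ZX} this gives
\[
 \omega_n\le3\cdot4^d\,\|\psi\|_{L^1}^2\,2^{-N}\,\omega_{n-1}+C_N .
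\]
For large $N$ the factor in front of $\omega_{n-1}$ is at most $1/2$, so the sequence $(\omega_n)$ is bounded. This proves the first estimate in \eqref{eq:Delta}. It also shows that
\begin{equation}\label{eq:XZ}
 \|X_{n,j}-Z''_{n,j}\|_2\le C_N\sigma_n2^{-Ns},
\end{equation}
and with \eqref{eq:fresh} the second estimate follows.

In each term of \eqref{eq:total} we may replace $f$ by its orthogonal projection onto $W_s$, and then $\Xt$ by $X$. We may further replace $X$ by $Z''$. Indeed, $\sigma_n\le g(2^j)^{1/2}2^{-dj}2^{ds}$, so for $N>d$ the sum of the errors \eqref{eq:XZ} over $n$ is at most $Cg(2^j)^{1/2}2^{-dj}\le C2^{-dj/2}$. The terms with $j<J_{n-1}$ can then be summed by \eqref{eq:H1}. At most two other terms remain, and they obey \eqref{eq:entry}.
\end{proof}

\subsection{The variance estimates}
We can now estimate the limiting measure $M$ scale by scale.

\begin{proposition}\label{prop:bands}
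As $j\to\infty$ there holds $\|\psi_j*M[f]\|_2=O(g(2^j)^{1/2}2^{-dj})$ for smooth pattern functions, and $\|\psi_j*M[f]\|_2=o(2^{-dj/2})$ for square integrable ones.
\end{proposition}

\begin{proof}
It suffices to treat the restriction of $f$ to one of the sets $Y_\tau$. We first show that
\begin{equation}\label{eq:Ws}
 \|\psi_j*M[f]\|_2\le C\,4^{ds}g(2^j)^{1/2}2^{-dj}\|f\|_{L^2}\qquad\text{for all }j,s\ge0\text{ and }f\in W_{\tau,s}.
\end{equation}
Let $n=\lfloor(j-s-1)/2\rfloor$. If $n<n_\tau$, or if $j\ge J_n\ge4n$, then $s\ge j/2-C$, and \eqref{eq:Ws} follows from \eqref{eq:crude}. Otherwise \eqref{eq:key} applies, and by \eqref{eq:Delta} and \eqref{eq:H2} it gives $\|\psi_j*M_n[f]\|_2\le C\sigma_n\|f\|_{L^2}$.

It remains to add the increments \eqref{eq:step} of the generations $m>n$. The term $u_m^\circ$ contributes at most $C\sigma_m\|f\|_{L^2}$, by \eqref{eq:control} and \eqref{eq:Delta}. The same bound holds for $H_m$ with $2m\le j$ by \eqref{eq:H2}, and the remaining $H_m$ are covered by \eqref{eq:H3}. Since $\sum_{m\ge n}\sigma_m\le C\sigma_n\le C2^{ds}g(2^j)^{1/2}2^{-dj}$, we obtain \eqref{eq:Ws}.

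If $f$ is smooth, then by Lemma~\ref{lem:poly} we can write $f1_{Y_\tau}=\sum_sf_s$ with $f_s\in W_{\tau,s}$ and $\sum_s4^{ds}\|f_s\|_{L^2}<\infty$. This proves the first assertion.

For arbitrary $f\in L^2(Y_\tau)$ we sum \eqref{eq:step} over all generations. Then \eqref{eq:H1}, \eqref{eq:H3}, \eqref{eq:control}, and \eqref{eq:total} give
\[
 \|\psi_j*M[f]\|_2\le C2^{-dj/2}\|f\|_{L^2}.
\]
The union of the spaces $W_{\tau,s}$ is dense in $L^2(Y_\tau)$, so the second assertion follows from \eqref{eq:Ws}.
\end{proof}

To compare the two statistics in \eqref{eq:U} we need one more estimate, which is proved in Section~\ref{ss:moments}.

\begin{lemma}\label{lem:boundary}
Let $\ell\ge1$, and let $F$ be a function of clusters with $|F|\le|f|$, which vanishes whenever $\bigl||\bar c|-\ell\bigr|>R$. Then $\Var\bigl[\sum_{c\subset\gamma}F(c)\bigr]\le C\ell^{d-1}\|f\|_{L^2}^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:HU}]
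Let $\sS$ be the spectral measure of the centered random measure $M[f]$. Taking for $\kappa$ in \eqref{eq:crude} a fixed multiple of $2^{-dj}1_{B_{2^j}}$, we see that $\sS(\{0\})=0$. Therefore
\[
 \sS(B_{2^{-j}})\le\sum_{i\ge j}\int\widehat\psi(2^i\xi)^2\rmd\sS(\xi)=\sum_{i\ge j}\|\psi_i*M[f]\|_2^2 .
\]
By Proposition~\ref{prop:bands} and Lemma~\ref{lem:spectral} it follows for every $\chi\in C_c^\infty(\R^d)$ that
\begin{equation}\label{eq:Mvar}
 \|M[f](\chi_\ell)\|_2^2=O(g(\ell))\quad\text{for smooth }f,\qquad
 \|M[f](\chi_\ell)\|_2^2=o(\ell^d)\quad\text{for }f\in L^2(Y).
\end{equation}

Now let $\phi\in C_c^\infty(\R^d)$. As $\cE\gamma-\rho=(M-\unit)\star\rho$, we have
\[
 U(\phi_\ell,f)-\E[U(\phi_\ell,f)]=\int_{a\neq\emptyset}\int\phi_\ell(\overline{a\cup b})\,f(a\cup b)\,\rho(b)\rmd b\;M(\mathrm da).
\]
Taylor expansion of $\phi_\ell$ around $\bar a$ turns the right-hand side into
\[
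 \sum_{|\alpha|<d}\ell^{-|\alpha|}M[f_\alpha]\bigl((\partial^\alpha\phi)_\ell\bigr),\qquad
 f_\alpha(a)=\frac1{\alpha!}\int(\overline{a\cup b}-\bar a)^\alpha f(a\cup b)\rho(b)\rmd b,
\]
plus a remainder. The remainder is bounded by $C\ell^{-d}|M|[\widetilde f\,](B_{C\ell})$ with $\widetilde f(a)=\int|f(a\cup b)|\rmd b$. The correlation functions are translation invariant and bounded, and $b$ ranges over a set of finite measure. Hence $f_\alpha$ and $\widetilde f$ are square integrable pattern functions, and differentiation under the integral shows that $f_\alpha$ is smooth if $f$ is. By \eqref{eq:crude} the remainder is bounded in $L^2$.

Now \eqref{eq:Mvar} gives (a), and it gives $\Var[U(\phi_\ell,f)]=o(\ell^d)$ for $f\in L^2(Y)$. Applying Lemma~\ref{lem:spectral} to the random measure $U(\cdot,f)$ we obtain (b) and (c) for $U(1_\Lambda,f)$. Finally, the difference $U_\Lambda(f)-U(1_\Lambda,f)$ is of the form considered in Lemma~\ref{lem:boundary}.
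\end{proof}

\begin{remark}
Part (b) includes the number of pairs within a given distance, and likewise the number of triangles or of any other connected subgraph of the associated geometric graph. The statistics of \cite{Bj26b} are sums over tuples with possibly repeated entries. They differ from some $U(1_\Lambda,f)$ by a boundary term as in Lemma~\ref{lem:boundary}, so $\SC$ belongs to $\mathrm{HU}_k$ for every $k$. The order in (c) cannot be improved, not even for the number of points, cf.~Beck~\cite{Be87}.\fin
\end{remark}

\section{Tolerance}\label{sec:tolerance}

\subsection{The conditional laws}
On its finest scale, generation $n$ places about $g_n$ clusters into a cube of side $4^n$. The presence of one extra point changes this expected number by a bounded amount, which costs a relative entropy of order $1/g_n$. This is how the integral test reappears.

\begin{theorem}\label{thm:tolerant}
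Let $g$ be a gauge for which the integral in \eqref{eq:test} is finite. If the integers $n_\tau$ are chosen sufficiently large, then $\SC$ is tolerant.
\end{theorem}

\begin{proof}
The assumption means that $\sum_n1/g_n<\infty$. In this proof $C_\tau$ denotes constants which depend on $\tau$, but not on $m$, $n$, or the choice of any of the integers $n_{\tau'}$. Note that the dominating process $\gamma^+$ does not depend on this choice. Neither do the resulting bounds for $\rho_n$ and $\rho_n^{-1}$ on $\cA_\tau$.

With the functions $\rho_n$ kept fixed, \eqref{eq:X}--\eqref{eq:lambda} define a deterministic map $\gamma_{n-1}\mapsto\lambda_n(\gamma_{n-1})$ on all of $\Gamma$. Let $\QQ$ be the law of $(\Xi_n)_{n\ge0}$, and fix $m\in\N$. We call a cluster \emph{inner} if it is contained in $B_m$ and its generation is at most $m$, and \emph{outer} otherwise. Let $\gamma_n'$ be the union of the outer clusters of the generations up to $n$.

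We define a second law $\QQ'$ of $(\Xi_n)_{n\ge0}$ by using the conditional intensity $\lambda_n'$ which equals $\lambda_n^0$ on inner clusters and $\lambda_n(\gamma'_{n-1})$ on outer ones. Under $\QQ'$ the inner and the outer clusters are independent. We claim that $\QQ$ and $\QQ'$ are equivalent.

Both $\lambda_n$ and $\lambda_n'$ lie between $\frac12\lambda_n^0$ and $\frac32\lambda_n^0$. The relative entropy of the corresponding Poisson laws, in either order, is therefore at most
\[
 I_n=2\int\frac{(\lambda_n-\lambda_n')^2}{\lambda_n^0}\rmd c .
\]
By the chain rule for the relative entropy it suffices to show that $\sum_nI_n$ has finite expectation under both laws.

For $n\le m$ the two intensities agree outside a fixed set of finite measure, so $I_n$ is bounded. For $n>m$ we mark by a prime all quantities which are computed from $\gamma'_{n-1}$ instead of $\gamma_{n-1}$. By the Cauchy--Schwarz inequality $T^{-1}$ is bounded on $L^2(\cA_\tau,\mathrm dc)$, and
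\[
 I_n\le\sum_{\tau:\,n_\tau\le n}\frac2{p_na_\tau}\int\bigl|T^{-1}(u_n^\tau-u_n^{\tau\prime})\bigr|^2\rmd c
 \le\sum_{\tau:\,n_\tau\le n}\frac{C_\tau}{p_n}\int|u_n^\tau-u_n^{\tau\prime}|^2\rmd c .
\]
Let $\beta_\tau$ be the number of subsets of $\gamma$ which belong to $\cA_\tau$ and meet $B_m$. For a unit vector $f\in W_{\tau,s}$ the measure $(M_{n-1}-M_{n-1}')[f]$ has total variation at most $C_\tau\beta_\tau\|f\|_{L^\infty}\le C_\tau\beta_\tau2^{\eps s}$. Moreover, $\|\psi_{j,n}\|_{L^2}\le C2^{-dj/2}$, $\|\psi_{j,n}\|_{L^1}\le C$, and the cutoff is $1$-Lipschitz. Summing over an orthonormal basis and over $j=2n+s$ we get
\[
 \Bigl(\int|u_n^\tau-u_n^{\tau\prime}|^2\rmd c\Bigr)^{1/2}
 \le C_\tau\beta_\tau\sum_{s\ge0}2^{2\eps s}2^{-dn-ds/2}\le C_\tau\beta_\tau2^{-dn}.
\]
Under both laws $\gamma$ is dominated by $\gamma^+$, so that $\E[\beta_\tau^2]\le C_\tau m^{2d}$. Consequently
\[
 \E\Bigl[\sum_{n>m}I_n\Bigr]\le m^{2d}\sum_\tau C_\tau\sum_{n\ge n_\tau}\frac1{g_n}.
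\]
We choose $n_\tau$ so large that the term with $\tau=(k,r)$ of the outer sum is at most $2^{-k-r}$. Then the claim holds for every $m$.

Now let $\Lambda$ be a bounded Borel set and $B_m\supset\Lambda$. Under $\QQ'$ the law of the union of the inner clusters is equivalent to $\pi_{B_m}=\pi_\Lambda\otimes\pi_{B_m\setminus\Lambda}$. Indeed, it is absolutely continuous because there are finitely many inner clusters and they have densities; and with positive probability no generation other than the zeroth contributes.

Let $\Omega_m$ be the event that no outer cluster meets $\Lambda$. It is determined by the outer clusters. By independence, the image of $\QQ'(\,\cdot\,\cap\Omega_m)$ under $(\gamma\cap\Lambda,\gamma\setminus\Lambda)$ is therefore equivalent to $\pi_\Lambda\otimes\mu_m$ for some subprobability measure $\mu_m$. By the claim the same is true for $\QQ$. Only finitely many clusters meet $\Lambda$, so the events $\Omega_m$ increase to an event of full $\QQ$-probability. Hence the law of $(\gamma\cap\Lambda,\gamma\setminus\Lambda)$ under $\SC$ is equivalent to $\pi_\Lambda\otimes\sum_m2^{-m}\mu_m$, which proves the theorem.
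\end{proof}

\subsection{Conclusion}
Combining Proposition~\ref{prop:basic} with Theorems~\ref{thm:rigid}, \ref{thm:HU}, and \ref{thm:tolerant} we arrive at the following characterization.

\begin{corollary}
For every $d\ge1$ and every gauge $g$ the following statements are equivalent.
\begin{itemize}
\item[(i)] $\int_1^\infty\mathrm d\ell/(\ell g(\ell))=\infty$.
\item[(ii)] Every stationary point process with locally finite fourth moments, which satisfies $\Var[V(\phi_\ell,v)]=O(g(\ell))$ for all $\phi$ and all even $v$ in $C_c^\infty(\R^d)$, is maximally rigid.
\item[(iii)] There is no tolerant, isotropic, mixing point process with bounded correlation functions, which satisfies $\Var[U(\phi_\ell,f)]=O(g(\ell))$ for all $\phi\in C_c^\infty(\R^d)$ and all smooth pattern functions $f$.
\end{itemize}
\end{corollary}

The connection between second order statistics and maximal rigidity suggested in \cite{FH26} thus holds for general stationary processes, but it sets in at logarithmic variances, far below the volume order. For $g\equiv1$ we also find that a Poisson process can be made maximally rigid by adding an arbitrarily small density of points.

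\section{Auxiliary results}\label{sec:aux}

\subsection{Polynomials on shape space}\label{ss:poly}
\begin{proof}[Proof of Lemma~\ref{lem:poly}]
For $k=1$ there is nothing to show. For $k\ge2$ the centered $k$-tuples form a vector space of dimension $D=d(k-1)$, on which the diameter is a norm. With $m=2^{\eps s/(dk)}$ the dimension of $W_{\tau,s}$ is at most $(m+1)^D\le C_\tau2^{\eps s}$.

Let $f\in W_{\tau,s}$, and let $|f|$ attain its maximum over the closed shell $\{r-1\le\diam\le r\}$ at $y$. Choose a linear functional $l$ of norm one with $l(y)=\diam y$. The convex set $\{z:\diam z\le r,\ l(z)\ge r-1\}$ lies in the shell, and it contains $y$ and a ball of radius $1/2$. By Markov's inequality for convex bodies~\cite{Wi74} we have $|\nabla f|\le C_\tau m^2\|f\|_{L^\infty}$ on this set. So $|f|\ge\frac12\|f\|_{L^\infty}$ on its image under a homothety with center $y$ and a ratio of order $m^{-2}$. This gives $\|f\|_{L^\infty}\le C_\tau m^D\|f\|_{L^2}$.

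By Jackson's theorem a smooth function can be approximated uniformly on a cube, which contains the shell, by polynomials of degree at most $m$ with error $O(m^{-N})$ for every $N$. Averaging over the permutations of the $k$ points yields the last assertion.
\end{proof}

\subsection{Moment bounds}\label{ss:moments}
We retain the conventions of Section~\ref{sec:HU}, and set $\gamma_{-1}=\emptyset$ and $\rho_{-1}=\unit$. All pointwise bounds refer to $\cA\cup\{\emptyset\}$. This set is closed under taking subsets, so values elsewhere do not enter the products.

Consider the factorial moment density of a fixed number of distinct points of $\gamma^+$, some of which are \emph{marked}, i.e., required to belong to $\zeta_n^+$. As in \eqref{eq:cluster}, it is a sum over all partitions of the points into clusters. By \eqref{eq:Tplus} it is at most
\begin{equation}\label{eq:marked}
 C\sum_{\mathcal P}\prod_{b\in\mathcal P}p_n\,e^{-|B_{\diam b}|},
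\end{equation}
where $\mathcal P$ runs over the partitions of the marked points. With one marked point this gives the second of the estimates
\begin{equation}\label{eq:rho}
 |\rho_n|+|\rho_n^{-1}|\le C,\qquad|\rho_n-\rho_{n-1}|\le Cp_n,\qquad|\rho_n^{-1}-\rho_{n-1}^{-1}|\le Cp_n .
\end{equation}
The other two follow since inverses are given by terminating series.

For $Q\subset\R^d$ we call a deterministic function $F$ on $\Gamma_0$ \emph{$Q$-admissible}, if $F(\emptyset)=0$ and $|F(c)|\le1_Q(\bar c)f(c)$ for some pattern function $f$ which vanishes outside $\cA$ and has $\|f\|_{L^q}\le1$. Let $Q^R$ be the $R$-neighborhood of $Q$, and let
\[
 \nu_n=\Bigl(\sum_{a\subset\gamma^+,\ a\cap\zeta_n^+\neq\emptyset}\delta_a\Bigr)\star\m .
\]

\begin{lemma}\label{lem:moments}
Let $Q$ be a finite union of unit cubes of the integer grid, and let $F$ be $Q$-admissible. Then
\[
 \|\nu_n(|F|)\|_q\le C\bigl(p_n|Q|+(p_n|Q|)^{1/q}\bigr).
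\]
\end{lemma}

\begin{proof}
H\"older's inequality gives $\nu_n(|F|)^q\le\nu_n(|F|^q)\,\nu_n(\{F\ne0\})^{q-1}$, and there holds
\[
 \nu_n(\{F\neq0\})\le C\sum_{x\in\zeta_n^+\cap Q^R}\#\bigl(\gamma^+\cap(x+B_R)\bigr)^K .
\]
So we have to estimate the expectation of a sum of terms $\int|F(a\cup b)|^q\rmd b$. The sum extends over the sets $a\subset\gamma^+$ with one marked point, over $q-1$ further marked points in $Q^R$, and over $K$ points of $\gamma^+$ within distance $R$ of each of the latter. We split it according to the finitely many ways in which these points can coincide, and apply \eqref{eq:marked} to each part.

Integration over the unmarked points outside $a$ yields a bounded factor. Next we integrate over the marked points outside $a$. A block of $\mathcal P$ which meets $a$ contributes a factor $Cp_n$, and there is at least one such block. Every other block contributes $Cp_n|Q|$, and there are at most $q-1$ of these. The remaining integral satisfies $\iint|F(a\cup b)|^q\rmd a\rmd b\le2^K|Q|$. Since the sequence $(p_n)$ is bounded, we obtain
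\[
 \E[\nu_n(|F|)^q]\le Cp_n|Q|\,(1+p_n|Q|)^{q-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
We may assume that $\|f\|_{L^2}=1$. The random variable in question is the sum over $n\ge0$ of the terms $(\cE\gamma_n-\cE\gamma_{n-1})(F)$, and $0\le\cE\gamma_n-\cE\gamma_{n-1}\le\nu_n$. We cover the set $\{x:||x|-\ell|\le R\}$ by $O(\ell^{d-1})$ unit cubes, and group them according to a grid of mesh $\lceil L_n\rceil$. The resulting sets $Q_i$ have volume at most $CL_n^{d-1}$. By (L) the contribution of each $Q_i$ is independent of all but a bounded number of the others. So Lemma~\ref{lem:moments} gives
\[
 \Var[(\cE\gamma_n-\cE\gamma_{n-1})(F)]\le C\sum_i\bigl(p_n^2|Q_i|^2+p_n|Q_i|\bigr)\le C\ell^{d-1}\bigl(p_n^2L_n^{d-1}+p_n\bigr).
\]
Since $p_n^2L_n^{d-1}=g_n^22^n/L_n\le g_n^22^{-3n}$, the square roots of these bounds are summable.
\end{proof}

\subsection{The side effects of one generation}\label{ss:noise}
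For a random signed measure $\mu$ on $\Gamma_0$ and $t\ge1$ let
\[
 \cN_t(\mu)=t^{-d}\sup\bigl\{\|\mu(F)\|_q:\ F\text{ is $Q$-admissible for an axis-parallel cube $Q$ of side }t\bigr\}.
\]
Covering by cubes shows that for $t'\ge t$ and $|\kappa|\le w_j$
\begin{equation}\label{eq:N1}
 \cN_{t'}(\mu)\le C\cN_t(\mu),\qquad\cN_t(\mu)\le(t'/t)^d\cN_{t'}(\mu),\qquad
 \|\kappa*\mu[f]\|_q\le C\cN_{2^j}(\mu)\|f\|_{L^q}.
\end{equation}
Assume that $\mu$ is centered, and that its restrictions to sets of barycenters at distance larger than $Ct$ are independent. Then there holds
\begin{equation}\label{eq:N2}
 \cN_{t'}(\mu)\le C(t/t')^{d/2}\cN_t(\mu),\qquad t'\ge t .
\end{equation}
To see this, cover a cube of side $t'$ by cubes of side $t$, and divide these into a bounded number of classes of well separated cubes. To each class apply Burkholder's inequality $\|\sum Z_i\|_q^2\le C\sum\|Z_i\|_q^2$ for martingale differences. The same argument works if centering and independence hold conditionally on some $\sigma$-algebra.

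\begin{proof}[Proof of Lemma~\ref{lem:noise}]
We proceed in four steps.

\emph{Step 1: a first estimate of $M_n$.} As $\cE\gamma^+\star\m\le\m+\sum_n\nu_n$, Lemma~\ref{lem:moments} gives $\cN_t(\cE\gamma^+\star\m)\le C$. Together with \eqref{eq:rho} this implies
\begin{equation}\label{eq:trivial}
 \cN_t(|M_n|\star\m)\le C,\qquad0\le n\le\infty,
\end{equation}
and hence the first part of \eqref{eq:crude}. The increment
\[
 D_n=M_n-M_{n-1}=(\cE\gamma_n-\cE\gamma_{n-1})\star\rho_n^{-1}+\cE\gamma_{n-1}\star(\rho_n^{-1}-\rho_{n-1}^{-1})
\]
satisfies $|D_n|\le C\nu_n+Cp_n\,\cE\gamma^+\star\m$, and therefore
\begin{equation}\label{eq:Dn}
 \cN_t(|D_n|)\le C\bigl(p_n+t^{-d}(p_nt^d)^{1/q}\bigr).
\end{equation}
This bound is summable in $n$, which proves the asserted convergence of $M_n$ to $M$.

The measure $D_n$ is centered, and $p_nL_n^d\ge1$. For $t\ge L_n$ we thus infer from (L), \eqref{eq:N2}, and \eqref{eq:Dn} that
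\[
 \cN_t(D_n)\le Cp_n(L_n/t)^{d/2}=Cg_n2^{n/2}t^{-d/2}.
\]
Let $n_0$ be the largest integer with $L_{n_0}\le t$, so that $2^{n_0}\le t^{1/4}$ and $t\le CL_{n_0}$. The sum of the above bounds over $n\le n_0$ is at most $Cg_{n_0}2^{n_0/2}t^{-d/2}$. By \eqref{eq:Dn} the generations $n>n_0$ contribute at most $Cp_{n_0}$, which is of the same order. Consequently
\begin{equation}\label{eq:LLN}
 \cN_t(M_n)\le Cg(t)\,t^{1/8-d/2}\le Cg(t)\,t^{-3/8},\qquad0\le n\le\infty .
\end{equation}
By \eqref{eq:N1} this completes the proof of \eqref{eq:crude}.

\emph{Step 2: the sampling noise.} Let $G_n=M_n-\E[M_n\,|\,\cF_{n-1}]$, where $\cF_{-1}$ is trivial. This measure is obtained by conditional centering from $(\cE\gamma_n-\cE\gamma_{n-1})\star\rho_n^{-1}$. So $\cN_t(G_n)$ obeys the bound \eqref{eq:Dn}. Given $\cF_{n-1}$, its range of dependence is at most $C(n+1)\le Ct_n$, where $t_n=\max\{1,p_n^{-1/d}\}\le4^n$. Applying the conditional version of \eqref{eq:N2} with cubes of side $t_n$ we obtain
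\begin{equation}\label{eq:G}
 \cN_t(G_n)\le Cp_n^{1/2}t^{-d/2}
\end{equation}
for $t\ge t_n$. For $q=2$ this also holds when $1\le t\le t_n$, directly by the bound \eqref{eq:Dn}.

\emph{Step 3: the conditional mean.} We claim that
\begin{equation}\label{eq:R}
 \cN_t(H_n-G_n)\le C\vartheta_n\min\{1,(L_n/t)^{d/2}\}\quad\text{for }t\ge4^n,\qquad\text{where }\ \vartheta_n=p_ng_n2^{-3n/4}.
\end{equation}
For $n=0$ the left-hand side vanishes. For $n\ge1$ we have $T\lambda_n=T\lambda_n^0+u_n$, and \eqref{eq:cluster} gives
\[
 \E[M_n\,|\,\cF_{n-1}]=M_{n-1}\star\exp(u_n)\star(\unit+h_n),\qquad
 h_n=\rho_{n-1}\star\rho_n^{-1}\star\exp(T\lambda_n^0)-\unit .
\]
The function $h_n$ is deterministic, and $|h_n|\le Cp_n$ by \eqref{eq:Tplus} and \eqref{eq:rho}. As $|u_n|\le Cp_n$, we can write $\exp(u_n)\star(\unit+h_n)=\unit+u_n+h_n+h_n'$ with a random function $h_n'$, which satisfies $|h_n'|\le Cp_n^2$ surely. Hence
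\[
 \E[D_n\,|\,\cF_{n-1}]=u_n+h_n+\cR_n,\qquad
 \cR_n=(M_{n-1}-\unit)\star u_n+(M_{n-1}-\unit)\star h_n+M_{n-1}\star h_n'.
\]
The left-hand side is centered, so subtracting expectations eliminates $h_n$. It follows that
\begin{equation}\label{eq:HG}
 H_n-G_n=\bigl(\cR_n-\E[\cR_n]\bigr)+\bigl(u_n-\E[u_n]-u_n^\circ\bigr).
\end{equation}

We first show that $\cN_t(\cR_n)\le C\vartheta_n$ for $t=4^n$. Let $F$ be $Q$-admissible with majorant $f$, where $Q$ has side $t$ and center $x_Q$. By \eqref{eq:trivial} the third term of $\cR_n$ contributes at most $Cp_n^2\le C\vartheta_n$.

The second term, evaluated at $F$, is the integral with respect to $M_{n-1}$ of the function $a\mapsto\int F(a\cup b)h_n(b)\rmd b$, $a\ne\emptyset$. By H\"older's inequality this function is bounded by $Cp_n1_{Q^R}(\bar a)f^*(a)$, where
\[
 f^*(a)=\Bigl(\int f(a\cup b)^q\rmd b\Bigr)^{1/q}
\]
is a pattern function with $\|f^*\|_{L^q}\le C$. By \eqref{eq:LLN} the contribution of this term is at most $Cp_n\cN_t(M_{n-1})\le C\vartheta_n$.

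In the first term $u_n$ is random and depends on $M_{n-1}$. Here we insert the definition \eqref{eq:u}. With $e$ running over an orthonormal basis of $W_{\tau,j-2n}$ this gives
\[
 \bigl((M_{n-1}-\unit)\star u_n\bigr)(F)=-\sum_{\tau,j,e}\int_{\R^d}\langle\Xt^\tau_{n,j}(z),e\rangle\,M_{n-1}(F_{j,e,z})\rmd z,
\]
where only the finitely many types with $k\le K$ and $r\le R$ occur, and where
\[
 F_{j,e,z}(a)=\int F(a\cup b)\,e(b)\,\psi_{j,n}(\bar b-z)\rmd b\quad(a\ne\emptyset),\qquad F_{j,e,z}(\emptyset)=0,
\]
is deterministic. Since $t\le2^j$, the Cauchy--Schwarz and H\"older inequalities yield
\[
 |F_{j,e,z}(a)|\le Cw_j(x_Q-z)\,1_{Q^R}(\bar a)f^*(a).
\]
The random coefficients are surely bounded by $\theta^\tau_{n,j}$. By Minkowski's inequality and Lemma~\ref{lem:poly} the contribution of the first term is therefore at most
\[
 C\sum_{s\ge0}2^{\eps s}\,p_n2^{-2\eps s}\,\cN_t(M_{n-1})\le C\vartheta_n .
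\]
This proves the bound for $\cN_{4^n}(\cR_n)$. By (L), \eqref{eq:N1}, and \eqref{eq:N2}, the first bracket in \eqref{eq:HG} thus obeys \eqref{eq:R}.

As for the second bracket, $\E[\Xt^\tau_{n,j}]$ is constant in space and $\int\psi_j=0$. Hence
\[
 u_n-\E[u_n]-u_n^\circ=\sum_{\tau,j}(\psi_j-\psi_{j,n})*\bigl(\Xt^\tau_{n,j}-\E[\Xt^\tau_{n,j}]\bigr).
\]
As functions of clusters, the centered fields on the right are bounded by $Cp_n2^{-\eps(j-2n)}$, and their range of dependence is at most $CL_n$. By \eqref{eq:trunc} the kernels have $L^1$ norm at most $C2^{-n}$. So \eqref{eq:N2} and Minkowski's inequality show that the second bracket obeys \eqref{eq:R}, too.

\emph{Step 4: the estimates of $H_n$.} We combine \eqref{eq:G} and \eqref{eq:R} for $t=2^j$ with the last inequality in \eqref{eq:N1}. Estimate \eqref{eq:H1} follows, because $p_n^{1/2}$ and $\vartheta_nL_n^{d/2}=g_n^22^{-n/4}$ are both $O(2^{-n/5})$.

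For \eqref{eq:H2} let $s=j-2n\le3n$. Then $p_n^{1/2}2^{-dj/2}=\sigma_n2^{-ds/2}$ and
\[
 \vartheta_n=\sigma_ng_n^{3/2}2^{-3n/4}\le C\sigma_n2^{-n/4}\le C\sigma_n2^{-s/12}.
\]

Finally, let $q=2$ and $2n>j$. Then \eqref{eq:G} still applies, and the second inequality in \eqref{eq:N1} gives
\[
 \cN_{2^j}(H_n-G_n)\le C4^{dn}2^{-dj}\vartheta_n=Cg_n^22^{-3n/4}2^{-dj}.
\]
This is summable in $n$. Since $\sum_{n>j/2}p_n^{1/2}\le Cg(2^j)^{1/2}2^{-dj/2}$, we arrive at \eqref{eq:H3}.
\end{proof}

\end{document}
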